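# Sharp BFC theorems for skew braces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colazzo, Ferrara and Trombetti proved an analogue of B. H. Neumann's BFC theorem for skew braces. We weaken its hypotheses and make it sharp. If every element $x$ of a skew brace $B$ has at most $m$ products $x*b$ and at most $n$ products $b*x$, then $|B*B|\le n^{m-1}$, and this bound is attained for all $m,n$. Under their original hypothesis (BS) with bound $n$, the largest possible order of the commutator ideal is $n^{\frac32\log_2n+O(1)}$. We also construct infinite simple braces with their property (S), and deduce negative answers to three open questions.

## 1. Introduction

Logarithms are to base 2 unless a base is shown. For a skew brace $(B,+,\circ)$, write $\lambda_a(b)=-a+a\circ b$ and $a*b=\lambda_a(b)-b$. Let $B^2$ be the additive subgroup generated by all $a*b$, and let $B'=B^2+[B,B]_+$ be the commutator ideal. Put
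$$\rho(x)=|\{x*b:b\in B\}|,\qquad \kappa(x)=|\{b*x:b\in B\}|.$$

Let $\operatorname{Fix}^r(x)=\{b:x*b=0\}$ and $\operatorname{Fix}^l(x)=\{b:b*x=0\}$, and let $C_x^+$, $C_x^\circ$ be the two centralisers of $x$. Following [CFT], $B$ has *property (S)* if the indices
$$|(B,+):\operatorname{Fix}^r(x)\cap C_x^+|,\qquad |(B,\circ):\operatorname{Fix}^l(x)\cap C_x^\circ| \tag{1}$$
are finite for all $x$. It has *property (BS) with bound $n$* if they are always at most $n$. In that case $\rho$, $\kappa$ and the class sizes of both groups are at most $n$.

### Previous results

The BFC theorem [CFT, Theorem 4.2] states that $B$ has (BS) if and only if $B^2$ and $[B,B]_+$ are finite. It is used there to show that structure skew braces of finite derived-indecomposable solutions of the Yang–Baxter equation have (BS).

Its proof shows that $(B,+)\rtimes(B,\circ)$ has classes of size at most $n^4$. Guralnick and Maróti [GM] proved that a group $G$ with classes of size at most $n$, where $n\ge2$, satisfies
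$$|G'|<n^{(7+\log n)/2}. \tag{2}$$
Together these give $|B'|<n^{8\log n+14}$.

There are three relevant later papers.

- Mondal, Shumyatsky, Trombetti and Yadav [MSTY] proved a relative version. For ideals $H,K$ of a finite skew brace, $|H*K|$ is $m$-bounded if the brace centralisers in $H$ and in $K$ of all elements of $H\cup K$ have index at most $m$.
- Ballester-Bolinches, Esteban-Romero, Kurdachenko and Pérez-Altarriba [BEKP] treated the case $|B:\operatorname{Ann}(B)|=t$. In terms of $t$ alone their bound is $|B'|\le t^{2\log_pt-1}$, where $p$ is the least prime divisor of $t$.
- Cascella, Properzi and Van Antwerpen [CPV] extended much of the theory of property (S) to skew braces with finite $\lambda$-orbits.

### New results

The main theorem assumes nothing about the conjugacy classes of either group.

**Theorem A.** *Let $B$ be a skew brace and $m,n$ positive integers with $\rho(x)\le m$ and $\kappa(x)\le n$ for all $x\in B$.*

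1. *We have $|B^2|\le n^{m-1}$. For every pair $m,n$, some such $B$ attains equality.*
2. *If $(B,+)$ is abelian, then $|B^2|\le m^{\log n+1/m}<\frac32m^{\log n}$. If also $m\ge10$, then $|B^2|\le m^{\log n}$. The value $m^{\log n}$ is attained whenever $m$ and $n$ are powers of $2$.*

For finiteness, a uniform bound on one side is enough.

**Theorem B.** *Suppose that $\rho(x)$ and $\kappa(x)$ are finite for all $x\in B$. Then the following are equivalent: $B^2$ is finite; $\rho$ is bounded; $\kappa$ is bounded. Consequently, a skew brace with (S) has (BS) as soon as either one of the indices (1) is bounded.*

Under the original hypothesis, the constant $8$ can be replaced by $3/2$, which is optimal.

**Theorem C.**

1. *For $n\ge2$, let $\beta(n)$ be the largest value of $|B'|$ among skew braces having (BS) with bound $n$. Then*
$$n^{\frac32\log n-\frac72}\le\beta(n)<n^{\frac32\log n+4}.$$
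2. *If $|B:\operatorname{Ann}(B)|=t>1$ and $p$ is the least prime divisor of $t$, then $|B'|\le t^{(3\log_pt-1)/2}$. Equality is attained for every prime power $t$.*

Without a uniform bound, the analogy with FC-groups breaks down.

**Theorem D.**

1. *There are $2^{\aleph_0}$ pairwise non-isomorphic infinite periodic simple braces with property (S). Each has a proper sub-brace of finite index.*
2. *There is a brace $B$ with $B/\operatorname{Ann}_2(B)$ finite such that every ideal with annihilator-nilpotent quotient is infinite.*

Theorem D answers three questions in the negative.

- Is every finitely generated ideal of a periodic skew brace with (S) finite? This is the question on Dietzmann's lemma in [CFT, Section 3].
- Does every sub-skew brace of finite index contain an ideal of finite index [CPV, Section 3]?
- Does Baer's theorem hold for all skew braces? It is proved under (S) in [CFT] and under $B'\subseteq\ker\lambda$ in [BEKP]. Both papers leave the general case open.

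Finally, Section 7 replaces derived-indecomposability by a necessary and sufficient condition for a structure skew brace to have (BS).

Averaging logarithms of orbit sizes is a known technique for BFC groups; see [NV, GM]. Here we apply it along chains of subgroups that need not be subnormal. The prototype of Theorem A(2) is the estimate for bilinear maps in P. M. Neumann's work [N]. Theorem A(1) uses the Feit–Thompson theorem. The classification of finite simple groups enters only in Theorem C(1), through (2).

## 2. Adjoining one automorphism

Let $N$ be a group, written multiplicatively, and let $A\le\operatorname{Aut}(N)$. For $H\le A$, let $Hv$ be the orbit of $v\in N$, and put
$$[N,H]=\langle v^{-1}h(v):v\in N,\ h\in H\rangle .$$
This is an $H$-invariant normal subgroup of $N$, and each $H$-orbit lies in one of its cosets. Writing $[N,x]=[N,\langle x\rangle]$, we have $[N,\langle H,x\rangle]=[N,H][N,x]$.

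For a skew brace, take $N=(B,+)$ and $A=\{\lambda_x:x\in B\}$. Then
$$B^2=[N,A],\qquad \rho(x)=|N:C_N(\lambda_x)|,\qquad \kappa(x)=|Ax|. \tag{3}$$

**Lemma 1.** *Suppose that all $A$-orbits and all indices $|N:C_N(x)|$, $x\in A$, are finite. If $H\le A$ is finitely generated, then $|N:C_N(H)|$ and $|H|$ are finite.*

*Proof.* The subgroup $C_N(H)$ is a finite intersection of subgroups of finite index. The group $H$ acts faithfully on the union of the orbits of the elements of a transversal to $C_N(H)$, and this union is finite. ∎

For the rest of this section, assume that $A$ is finite and that $C=C_N(A)$ has finite index. Let $\mu$ be the uniform probability measure on the finite set of cosets $vC$. It is $A$-invariant, and $\mu(U)=1/|N:U|$ for every subgroup $U\ge C$. For $H\le A$, the function
$$f_H(v)=\log|Hv|$$
depends only on $vC$. All integrals below are finite averages with respect to $\mu$.

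A *step* is a pair $(H,x)$ with $H\le A$ and $x\in A$. We associate with it
$$J=\langle H,x\rangle,\qquad R=[N,H],\qquad L=\{v\in N:x(v)R=vR\},$$
$$\ell=|N:L|,\qquad \delta=f_J-f_H\ge0.$$
The set $L$ is the equaliser of two homomorphisms $N\to N/R$, so it is a subgroup. It contains $C$. Note that $R$ need not be $x$-invariant.

For a prime $p$, we call the step a *$p$-step* if one of the following holds:

- **(I)** $H$ is normal of index $p$ in $J$;
- **(II)** $p=2$ and $x^2\in H$.

**Lemma 2.** *For any step and any $v\notin L$, we have $\delta(v)+\delta(x(v))\ge2$. For a $p$-step this sum is at least $2\log p$. Hence $\int\delta\ge1-1/\ell$ for any step, and $\int\delta\ge(1-1/\ell)\log p$ for a $p$-step.*

*Proof.* The orbits $Hv$ and $Hx(v)$ lie in different cosets of $R$. Both are contained in $Jv=Jx(v)$. Therefore
$$|Jv|^2\ge\bigl(|Hv|+|Hx(v)|\bigr)^2\ge4\,|Hv|\,|Hx(v)|.$$
This proves the first claim, which covers type (II).

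In type (I), both $R$ and $L$ are $x$-invariant, and $x^p$ acts trivially on $N/R$. For $v\notin L$, the sets $x^i(Hv)$ with $0\le i<p$ thus lie in distinct cosets of $R$. So $\delta\ge\log p$ outside $L$.

The last claim follows by integrating, since $\mu$ is $x$-invariant. ∎

**Lemma 3.** *For a $p$-step, $|[N,J]:R|\le p^{\ell-1}$. If $N$ is abelian, then $|[N,J]:R|=\ell$ for any step.*

*Proof.* If $N$ is abelian, then $v\mapsto v^{-1}x(v)R$ is a homomorphism onto $[N,J]/R$ with kernel $L$.

Now consider a $p$-step, and put $R_0=R\cap x(R)$. We claim that $x$ induces an automorphism $\alpha$ of $M=N/R_0$ with $\alpha^p=1$ and $C_M(\alpha)=L/R_0$. In type (I) we have $R_0=R$, and the claim is clear.

In type (II) we have $x^2(R)=R$, so $R_0$ is $x$-invariant. Since $x^2\in H\cap xHx^{-1}$ and $x(R)=[N,xHx^{-1}]$, we have $[N,x^2]\le R_0$. Thus $\alpha^2=1$. Let $v\in L$ and $w=v^{-1}x(v)\in R$. Then $x(w)\in w^{-1}R_0\subseteq R$, so $w\in x^{-1}(R)=x(R)$. Hence $w\in R_0$. This shows $L/R_0\le C_M(\alpha)$, and the reverse inclusion is clear.

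The group $[N,J]/R$ is an image of $[M,\alpha]$, so we may assume $\alpha\ne1$. In $M\rtimes\langle\alpha\rangle$, the element $\alpha$ has exactly $\ell$ conjugates $g_1,\dots,g_\ell$. They have order $p$ and generate $[M,\alpha]\rtimes\langle\alpha\rangle$.

We now use Dietzmann's classical rearrangement. Write an element of this subgroup as a positive word in the $g_i$. Among the words of that length representing it, choose the one whose sequence of indices is lexicographically least. A subword $g_ag_b$ with $a>b$ could be replaced by $g_b(g_b^{-1}g_ag_b)$, so none occurs. The element therefore has the form $g_1^{e_1}\cdots g_\ell^{e_\ell}$. It follows that $p\,|[M,\alpha]|\le p^\ell$. ∎

**Lemma 4.** *Suppose that $|N:C_N(a)|\le m$ for all $a\in A$. Then $\ell\le m$ for every step. If $\ell>m/2$, then $L=C_N(J)$.*

*Proof.* For $h\in H$ we have $hx(v)R=x(v)R$, so $C_N(hx)\le L$. Hence $\ell\le m$. If $\ell>m/2$, comparing indices gives $C_N(hx)=L$ for every $h\in H$. The elements $hx$ generate $J$. ∎

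## 3. The upper bounds

By (3), the upper bounds in Theorem A follow from the next result.

**Theorem 5.** *Let $N$ be any group and $A\le\operatorname{Aut}(N)$. Suppose that $|N:C_N(a)|\le m$ for all $a\in A$ and $|Av|\le n$ for all $v\in N$. Then*
$$|[N,A]|\le n^{m-1}.$$
*If $N$ is abelian, then $|[N,A]|\le m^{\log n+1/m}$, and $|[N,A]|\le m^{\log n}$ when $m\ge10$.*

*Proof.* The group $[N,A]$ is the directed union of the groups $[N,H]$ with $H$ finitely generated. By Lemma 1 we may therefore assume that $A$ and $|N:C|$ are finite. We may also assume $A\ne1$, so that $m,n\ge2$.

We consider chains
$$1=A_0\le A_1\le\dots\le A_t=A,\qquad A_j=\langle A_{j-1},x_j\rangle.$$
Let $L_j,\ell_j,\delta_j$ be the data of the step $(A_{j-1},x_j)$. Then $\sum_j\delta_j=f_A\le\log n$.

**The general bound.** We can choose the chain so that step $j$ is a $p_j$-step for some prime $p_j$. To do so, start with a composition series of $A$. A factor of prime order gives a step of type (I). A non-abelian simple factor has even order by [FT], so it is generated by involutions. Adjoining lifts of these one at a time gives steps of type (II).

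Put $c_j=(\ell_j-1)\log p_j$. Lemmas 2 and 3 give
$$\log|[N,A]|\le\sum_jc_j,\qquad c_j\le\ell_j\int\delta_j. \tag{4}$$
If all $\ell_j\le m-1$, the result follows.

Otherwise, let $i$ be the last index with $\ell_i=m$. By Lemma 4, the subgroup $K=C_N(A_i)$ equals $L_i$ and has index $m$. We claim that
$$c_j\le m\int_{N\setminus K}\delta_j\qquad\text{for every }j. \tag{5}$$

For $j\le i$, the function $\delta_j$ vanishes on $K$, so (5) follows from (4).

Let $j>i$, and write $x,L,\ell$ for $x_j,L_j,\ell_j$. If $\ell>m/2$, then $L=C_N(A_j)\le K$ by Lemma 4. This forces $\ell=m$, contrary to the choice of $i$. If $\ell=1$, then $c_j=0$. So we may assume $2\le\ell\le m/2$, and in particular $m\ge4$.

Any subgroup $U\ge C$ of index $m$ satisfies $\mu(U\setminus L)\le(1-1/\ell)/m$, because $|U:U\cap L|\le\ell$. Apply this to $K$ and to $x^{-1}(K)$. The set $D=N\setminus(L\cup K\cup x^{-1}(K))$ then satisfies
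$$\mu(D)\ge\Bigl(1-\frac1\ell\Bigr)\Bigl(1-\frac2m\Bigr)\ge\frac{\ell-1}{2\ell}\ge\frac{\ell-1}m.$$
Both $D$ and $x(D)$ lie in $N\setminus K$. Lemma 2 now gives
$$2\int_{N\setminus K}\delta_j\ \ge\ \int_D\bigl(\delta_j(v)+\delta_j(x(v))\bigr)\ \ge\ 2\mu(D)\log p_j\ \ge\ \frac{2c_j}m.$$
This proves (5). Summing over $j$,
$$\log|[N,A]|\le m\int_{N\setminus K}f_A\le m\Bigl(1-\frac1m\Bigr)\log n=(m-1)\log n.$$

**The abelian bound.** By Lemma 3, $\log|[N,A]|=\sum_j\log\ell_j$ for any chain. Put $k=|N:C|$.

Suppose first that $k\le m$. The function $\varphi(u)=(\log u)/(1-1/u)$ is increasing for $u>1$, and $\ell_j\le k$. Lemma 2 therefore gives $\log\ell_j\le\varphi(k)\int\delta_j$. Since $f_A$ vanishes on $C$,
$$\log|[N,A]|\le\varphi(k)(1-1/k)\log n\le\log m\log n.$$

Now suppose that $k>m$. Choose the $x_j$ so that $C_N(A_j)$ strictly decreases until it reaches $C$, and then complete the chain arbitrarily. If $\ell_j>m/2$, then $|N:C_N(A_j)|=\ell_j\in(m/2,m]$ by Lemma 4. The indices $|N:C_N(A_j)|$ at least double at each step until they reach $k>m$. So at most one step has $\ell_j>m/2$.

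Put $s(u)=(1-1/u)\log m-\log u$. By Lemma 2,
$$\log|[N,A]|\le\log m\log n-\sum_js(\ell_j). \tag{6}$$
The function $s$ is concave as a function of $\log u$. Since $s(1)=0$ and $s(m)=-(\log m)/m$, we have $s\ge-(\log m)/m$ on $[1,m]$. If $2\le u\le m/2$, then $m\ge4$ and
$$s(u)\ge\min\{s(2),s(m/2)\}=\min\Bigl\{\frac{\log m}2-1,\ 1-\frac{2\log m}m\Bigr\}\ge0. \tag{7}$$
Thus $\sum_js(\ell_j)\ge-(\log m)/m$, which proves the first abelian bound.

For $m\ge10$, the minimum in (7) is at least $(\log m)/m$; for its second entry this is the inequality $m^3\le2^m$. If some step has $2\le\ell_j\le m/2$, the sum in (6) is therefore non-negative. If no step does, then $|[N,A]|\le m\le m^{\log n}$. ∎

Applied to the $\lambda$-action of $H$ on $(K,+)$, Theorem 5 also gives the explicit bound $|H*K|\le m^{m-1}$ in the result of [MSTY] quoted above.

### Sharpness in Theorem A

**Example 6.** The cases $m=1$ and $n=1$ are trivial, so let $m,n\ge2$. Let $W=C_n\wr C_m$. Let $Y\le\operatorname{Aut}(W)$ be generated by conjugation by a generator of the first coordinate of the base group. Then $|Y|=n$, and $Y$ centralises the base group, which has index $m$. The group $[W,Y]$ consists of the base elements with coordinate sum zero, so it has order $n^{m-1}$.

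On $B=W\times Y$ define the semidirect product skew brace by
$$(v,a)+(w,b)=(vw,ab),\qquad (v,a)\circ(w,b)=(v\,a(w),ab).$$
Then $(v,a)*(w,b)=(a(w)w^{-1},1)$. Hence $\rho\le m$, $\kappa\le n$ and $|B^2|=n^{m-1}$.

**Example 7.** For $\mathbb F_2$-spaces $U,V$, make $B=U\oplus V\oplus(U\otimes V)$ a nilpotent ring by
$$(u,v,w)(u',v',w')=(0,0,u\otimes v').$$
With $a\circ b=a+b+ab$, this is a brace with $\rho\le|V|$, $\kappa\le|U|$ and $B^2=U\otimes V$. If $|V|=m$ and $|U|=n$, then $|B^2|=m^{\log n}$.

Since $m^{1/m}<3/2$ for all $m$, Theorem A is proved. ∎

## 4. Proof of Theorem B

We use the notation of (3). If $B^2$ is finite, then $\rho$ and $\kappa$ are clearly bounded. For the converses we first record two facts.

- **(a)** *For finitely generated $H\le A$, the group $[N,H]$ is finite.* This follows from Lemma 1 and Theorem 5.
- **(b)** *Every finite subset of $[N,A]$ lies in a finite $A$-invariant normal subgroup of $N$.* Indeed, the subset lies in some finite $[N,H]$. As orbits are finite, this normal subgroup has finitely many images under $A$. Take their product.

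Suppose that $[N,A]$ is infinite, and fix any $t\ge1$.

**$\kappa$ is unbounded.** By (a), we can choose $x_1,\dots,x_t\in A$ such that the groups $[N,A_j]$, where $A_j=\langle x_1,\dots,x_j\rangle$ and $A_0=1$, strictly increase. Every step then has $\ell_j\ge2$. Lemma 2, applied within $A_t$, gives $\int f_{A_t}\ge t/2$. So some orbit has size at least $2^{t/2}$.

**$\rho$ is unbounded.** We construct finite $A$-invariant normal subgroups $1=R_0\le\dots\le R_t$. Given $R_{j-1}$, the action on $N/R_{j-1}$ is non-trivial, so some coset $v_jR_{j-1}$ is not fixed by $A$. By (b), we can choose $R_j\ge R_{j-1}$ containing the finite set $\{v_j^{-1}a(v_j):a\in A\}$.

The stabiliser $P_j$ of $v_jR_{j-1}$ is a proper subgroup of finite index in $A$. Averaging over the cosets of $\bigcap_jP_j$, we find $x\in A$ lying outside $P_j$ for at least $t/2$ values of $j$. The subgroups
$$M_j=\{v:x(v)R_j=vR_j\}$$
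form an ascending chain with $M_0=C_N(x)$. Moreover $v_j\in M_j\setminus M_{j-1}$ whenever $x\notin P_j$. Hence $|N:C_N(x)|\ge2^{t/2}$.

This proves the equivalence. Now suppose that $B$ has (S) and that one of the indices (1) is bounded. Then $\rho$ or $\kappa$ is bounded, so $B^2$ is finite. Also, one of the two groups of $B$ has bounded conjugacy classes. The two operations agree on $B/B^2$, so this group has finite derived subgroup by B. H. Neumann's theorem [Ne]. Thus $B'$ is finite, and $B$ has (BS) by [CFT, Theorem 4.2]. ∎

Neither finiteness hypothesis can be dropped. In Example 7, take one of $U,V$ of dimension one and the other of infinite dimension.

## 5. Proof of Theorem C

**Upper bounds.** With the notation of (3), we have $B'/N'=[N/N',A]$, where $A$ acts on $N/N'$ in the induced way.

Suppose that $B$ has (BS) with bound $n$. Then $|N'|<n^{(7+\log n)/2}$ by (2). The induced action on $N/N'$ satisfies the hypotheses of Theorem 5 with $m=n$. Therefore
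$$|B'|<n^{(7+\log n)/2}\,n^{\log n+1/n}\le n^{\frac32\log n+4}.$$

In part (2), both $|N:Z(N)|$ and $|A|$ divide $t$, and $A$ fixes $\operatorname{Ann}(B)$ pointwise. Wiegold's bound for central-by-finite groups [W] gives $|N'|\le t^{(\log_pt-1)/2}$. The group $A$ has a generating set of size at most $\log_pt$, and each generator $x$ satisfies $|[N/N',x]|\le t$. Hence $|B'/N'|\le t^{\log_pt}$, and the bound follows.

**Lower bounds.** Let $V=\mathbb F_p^k$ have basis $e_1,\dots,e_k$. Let $E$ be the $\mathbb F_p$-space with basis $\{e_{ij}:i<j\}$, and put $Z=(V\otimes V)\oplus E$. Define a bilinear map $\gamma:V\times V\to E$ by $\gamma(e_i,e_j)=e_{ij}$ for $i<j$, and $\gamma(e_i,e_j)=0$ otherwise. On $B=V\times Z$ put
$$(u,z)+(v,w)=(u+v,\ z+w+\gamma(u,v)),\qquad \lambda_{(u,z)}(v,w)=(v,\ w+u\otimes v).$$
Each $\lambda_a$ is an additive automorphism. With $a\circ b=a+\lambda_a(b)$ we have $\lambda_{a\circ b}=\lambda_a\lambda_b$, so $B$ is a skew brace.

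Here $\operatorname{Ann}(B)=Z$, $B^2=V\otimes V$ and $[B,B]_+=E$. Thus $|B:\operatorname{Ann}(B)|=p^k$, the skew brace has (BS) with bound $p^k$, and
$$|B'|=p^{(3k^2-k)/2}.$$
This gives equality in part (2). For part (1), take $p=2$ and $k=\lfloor\log n\rfloor$. Then
$$3k^2-k\ge3(\log n-1)^2-\log n\ge3(\log n)^2-7\log n.\qquad∎$$

## 6. Proof of Theorem D

We use the asymmetric product of Catino, Colazzo and Stefanelli [CCS]. It was used to construct finite simple braces in [BCJO, CJO]. We arrange such building blocks along a locally finite graph.

### Construction

Let $\Gamma$ be a connected, locally finite, bipartite graph with at least one edge. Label the vertices $i$ by $p_i\in\{2,3\}$, with adjacent vertices labelled differently, and put $S_i=\mathbb F_{p_i}$.

For each ordered pair $e=(i,j)$ of adjacent vertices, we define a space $T_e$, a form $b_e:T_e\times T_e\to S_j$ and an action of the additive group $S_i$ on $T_e$.

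- If $(p_i,p_j)=(2,3)$, let $T_e=\mathbb F_3$ and $b_e(u,v)=uv$. The generator of $S_i$ acts as $-1$.
- If $(p_i,p_j)=(3,2)$, let $T_e=\mathbb F_2^2$ and $b_e(u,v)=u_1v_2+u_2v_1$. A generator of $S_i$ acts as an element of order $3$ in $\mathrm{SL}_2(\mathbb F_2)$.

In both cases $b_e$ is symmetric, non-degenerate and invariant. No non-zero element of $S_i$ fixes a non-zero vector of $T_e$.

Put $S=\bigoplus_iS_i$, $T=\bigoplus_eT_e$ and $b(t,t')=\sum_eb_e(t_e,t'_e)$. For $s\in S$, let $\alpha_s$ act on each $T_{(i,j)}$ as $s_i$ does. On $B_\Gamma=T\times S$ define
$$(t,s)+(t',s')=(t+t',\ s+s'+b(t,t')),$$
$$(t,s)\circ(t',s')=(t+\alpha_st',\ s+s').$$
The first operation gives a periodic abelian group, and the second gives $T\rtimes S$. We compute
$$\lambda_{(t,s)}(t',s')=(\alpha_st',\ s'-b(t,\alpha_st')).$$
This map is additive because $\alpha_s$ preserves $b$. Hence $B_\Gamma$ is a brace.

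### Property (S)

Fix $x=(t,s)$. Choose a finite non-empty set $F$ of vertices containing the support of $s$ and both ends of every $e$ with $t_e\ne0$. Let $U$ consist of all $(t',s')$ such that $s'_i=0$ for $i\in F$, and $t'_e=0$ whenever $e$ has an end in $F$.

The formulas show that $U$ is a proper subgroup for both operations. Both its indices are finite, because $\Gamma$ is locally finite. For $y=(t',s')\in U$ we have $\alpha_st'=t'$, $\alpha_{s'}t=t$ and $b(t,t')=0$. Hence $x\circ y=x+y=y\circ x$.

So $U$ lies in both subgroups in (1), and $B_\Gamma$ has (S). In addition, $U$ is a proper sub-brace of finite index.

### Simplicity

Let $I\ne0$ be an ideal. For every $u\in T$ we have the following.

- **(i)** If $(t,s)\in I$, then $I$ contains its multiplicative commutator with $(u,0)$, which is $(\alpha_su-u,0)$.
- **(ii)** If $(t,0)\in I$, then $I$ contains $(u,0)*(t,0)=(0,-b(u,t))$.

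The action $\alpha$ is faithful, so by (i) the ideal $I$ contains some $(t,0)$ with $t\ne0$. Choose $e=(i,j)$ with $t_e\ne0$. Applying (ii) with $u\in T_e$ gives $S_j\subseteq I$.

Whenever $S_j\subseteq I$ and $k$ is adjacent to $j$, (i) gives $T_{(j,k)}\subseteq I$, and then (ii) gives $S_k\subseteq I$. Since $\Gamma$ is connected, $I$ contains every $S_j$ and every $T_e$. Thus $I=B_\Gamma$.

### Isomorphism types

The group $(B_\Gamma,\circ)$ is the restricted direct product of the finite Frobenius groups
$$G_i=\Bigl(\bigoplus_jT_{(i,j)}\Bigr)\rtimes S_i.$$
The order of $G_i$ is $2\cdot3^{\deg i}$ if $p_i=2$, and $3\cdot4^{\deg i}$ if $p_i=3$.

These groups are centreless and directly indecomposable. In particular, $G_i$ is the centraliser of the product of the other factors. In any decomposition $(B_\Gamma,\circ)=P\times Q$, centralisers split as direct products, so each $G_i$ lies in $P$ or in $Q$. The $G_i$ are therefore exactly the non-trivial indecomposable direct factors.

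Hence $B_\Gamma$ determines the set of degrees of the vertices labelled $2$. Every non-empty subset of $\{2,3,4,\dots\}$ occurs as this set for some infinite $\Gamma$: attach leaves to the vertices labelled $2$ of a two-way infinite path. This proves part (1).

### Failure of Baer's theorem

The following construction is in the spirit of Tsang's counterexamples to Grün's lemma [T]. Let $\Gamma$ be a single edge. Then $Q=B_\Gamma$ is a non-trivial simple brace of order $72$, so $\operatorname{Ann}(Q)=0$. Projection to the summand $\mathbb F_2$ of $S$ is an epimorphism $\chi:(Q,\circ)\to\mathbb F_2$.

Let $E$ be an infinite $\mathbb F_2$-space. Let $Q$ act on $M=E\oplus E$ by
$$q\cdot(e_1,e_2)=(e_1+\chi(q)e_2,\ e_2).$$
Let $B$ be the brace with additive group $M\oplus Q$ and multiplication $(v,q)\circ(w,q')=(v+q\cdot w,\ q\circ q')$.

Then $E_0=E\oplus0$ lies in $\operatorname{Ann}(B)$, and $B/E_0$ is the direct product of $Q$ and the trivial brace $E$. So $M\subseteq\operatorname{Ann}_2(B)$, and $|B:\operatorname{Ann}_2(B)|\le72$.

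Suppose that $B/I$ is annihilator nilpotent. Then so is the image of the sub-brace $Q$, which forces $Q\subseteq I$. Therefore $I$ contains $Q*M=E_0$ and is infinite. ∎

## 7. Solutions of the Yang–Baxter equation

Let $(X,r)$ be a finite bijective non-degenerate solution, with $r(x,y)=(\sigma_x(y),\tau_y(x))$. Write its derived solution as $r'(x,y)=(y,\eta_y(x))$. Call the orbits of $\langle\eta_y:y\in X\rangle$ the *derived orbits*.

By [CFT, Theorem 4.5], the structure skew brace has (BS) if there is only one derived orbit. The following elementary criterion covers all finite solutions.

**Proposition 8.** *For $B=G(X,r)$, the following are equivalent:*

1. *$B$ has (BS);*
2. *$B$ has (S);*
3. *every $\sigma_x$ maps each derived orbit to itself.*

*Proof.* The additive group is $N=\langle X\mid x+y=y+\eta_y(x)\rangle$, and $\lambda_x(y)=\sigma_x(y)$ holds for the images of $x,y\in X$; see [CFT, Sections 2 and 4]. The group $N$ is generated by a finite set closed under conjugation. So its centre has finite index, and $N'$ is finite by Schur's theorem. The quotient $N/N'$ is free abelian on the set of derived orbits.

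Suppose that condition 3 holds. Then the generators of $(B,\circ)$ act trivially on $N/N'$. Hence $B^2\le N'$, so $B'$ is finite and $B$ has (BS). Clearly (BS) implies (S).

Finally, suppose that $y$ and $\sigma_x(y)$ lie in different derived orbits. Then the elements $x*(ky)$, $k\in\mathbb Z$, are distinct modulo $N'$. So (S) fails. ∎

## References

- [BCJO] D. Bachiller, F. Cedó, E. Jespers, J. Okniński, *Asymmetric product of left braces and simplicity; new solutions of the Yang–Baxter equation*, Commun. Contemp. Math. 21 (2019).
- [BEKP] A. Ballester-Bolinches, R. Esteban-Romero, L. A. Kurdachenko, P. Pérez-Altarriba, *Analogues of Grün's lemma and Baer's theorem for skew left braces*, arXiv:2606.26286.
- [CCS] F. Catino, I. Colazzo, P. Stefanelli, *Regular subgroups of the affine group and asymmetric product of radical braces*, J. Algebra 455 (2016), 164–182.
- [CFT] I. Colazzo, M. Ferrara, M. Trombetti, *On derived-indecomposable solutions of the Yang–Baxter equation*, arXiv:2210.08598.
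- [CJO] F. Cedó, E. Jespers, J. Okniński, *An abundance of simple left braces with abelian multiplicative Sylow subgroups*, arXiv:1807.06408.
- [CPV] R. Cascella, S. Properzi, A. Van Antwerpen, *Finiteness conditions on skew braces and solutions of the Yang–Baxter equation*, arXiv:2603.06177.
- [FT] W. Feit, J. G. Thompson, *Solvability of groups of odd order*, Pacific J. Math. 13 (1963), 775–1029.
- [GM] R. M. Guralnick, A. Maróti, *Average dimension of fixed point spaces with applications*, Adv. Math. 226 (2011), 298–308; arXiv:1001.3836.
- [MSTY] S. Mondal, P. Shumyatsky, M. Trombetti, M. K. Yadav, *Relative commuting probability and BFC-type results for finite skew braces*, arXiv:2609.16269.
- [Ne] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954), 236–248.
- [N] P. M. Neumann, *An improved bound for BFC $p$-groups*, J. Austral. Math. Soc. 11 (1970), 19–27.
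- [NV] P. M. Neumann, M. R. Vaughan-Lee, *An essay on BFC groups*, Proc. London Math. Soc. (3) 35 (1977), 213–237.
- [T] C. Tsang, *On Grün's lemma for perfect skew braces*, J. Math. Soc. Japan (2026).
- [W] J. Wiegold, *Multiplicators and groups with finite central factor-groups*, Math. Z. 89 (1965), 345–347.
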